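\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{subsec}[theorem]{}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Fract}{Fract}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Hcop}{H^{\mathrm{cop}}}
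\newcommand{\Hzr}{{\rm($H$)}}
\newcommand{\nat}{{\rm($\natural$)}}

\begin{document}

\title[Hopf domains of GK-dimension two]
{The classification of affine Hopf algebra domains of Gelfand-Kirillov dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field $k$ of characteristic zero, every Hopf algebra $H$ which is a domain of Gelfand-Kirillov dimension two is pointed, and is generated by grouplike and skew primitive elements. It is affine exactly when it is noetherian, and it then belongs either to the list of Goodearl and Zhang or to the family of Wang, Zhang and Zhuang. This removes the hypothesis $\Ext^1_H(k,k)\ne0$ from the Goodearl-Zhang classification and proves a conjecture of Wang, Zhang and Zhuang.
\end{abstract}

\subjclass[2020]{16T05, 16P90, 16P40, 16K50}
\keywords{Hopf algebra, domain, pointed, Gelfand-Kirillov dimension}

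\maketitle

\setcounter{section}{-1}
\section{Introduction}

Goodearl and Zhang \cite{GZ1} began the classification of the Hopf algebras $H$ such that
\begin{enumerate}
\item[\Hzr] {\sf $H$ is a domain of GK-dimension two, and the base field $k$ is algebraically closed of characteristic zero.}
\end{enumerate}
They found all the affine or noetherian ones with the further property
\begin{enumerate}
\item[\nat] {\sf $\Ext^1_H(k,k)\ne0$,}
\end{enumerate}
and later all the non-affine ones with this property \cite{GZ2}. Wang, Zhang and Zhuang \cite{WZZ1} constructed a family for which \nat\ fails, and conjectured that it accounts for all the missing affine pointed examples. They proved this when $H$ is generated by grouplike and skew primitive elements and has no Hopf subalgebra $A(1,q)$ with $q$ of order $5$ or $7$. They also settled the pointed case when $H$ is not PI \cite{WZZ2}. It remained unknown whether $H$ must be generated in this way, or even be pointed; see the survey \cite{BZ}.

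We complete the classification, assuming nothing beyond \Hzr.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra satisfying \Hzr. The conditions that $H$ is affine, that $H$ is noetherian, and that $H$ is isomorphic to a member of the following list are equivalent.
\begin{enumerate}
\item[(I)] The group algebras of $\ZZ^2$ and of the nontrivial semidirect product $\ZZ\rtimes\ZZ$.
\item[(II)] The enveloping algebras of the two Lie algebras of dimension $2$.
\item[(III)] The algebras $A(n,q)$, $n\ge0$, of \cite[Construction 1.1]{GZ1}.
\item[(IV)] The algebras $B(n,p_0,\dots,p_s,q)$ of \cite[Construction 1.2]{GZ1}.
\item[(V)] The algebras $C(n)$, $n\ge2$, of \cite[Construction 1.4]{GZ1}.
\item[(VI)] The algebras $B(n,\{p_i\},q,\{\alpha_i\})$ of Construction {\rm\ref{con}}.
\end{enumerate}
\end{theorem}

The larger part of the proof goes into pointedness, for which no finiteness condition is needed.

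\begin{theorem}\label{pointed}
Every Hopf algebra satisfying \Hzr\ is pointed. It is a directed union of Hopf subalgebras from the list above, and so is generated by grouplike and skew primitive elements.
\end{theorem}

In particular, the non-pointed Hopf algebras $D(m,d,\xi)$ of GK-dimension one are not quotients of Hopf domains of GK-dimension two. This answers \cite[Question 1.18]{BZ} negatively. Pointedness fails in GK-dimension three, as $\mathcal O(SL_2)$ shows. We do not settle what happens in between.

\begin{question}
Is every Hopf domain over $k$ of GK-dimension less than three pointed?
\end{question}

Without \nat, the commutative Hopf quotient on which \cite{GZ1} is built is not available. We work instead with comodules and their ring of characters $R$, on which we construct a degree function. Sections \ref{big}--\ref{nonneg} prove pointedness in three cases, according to the size of $R$ and the signs of the degrees. Sections \ref{prim} and \ref{gen} treat pointed Hopf algebras. Their main new ingredient is de Jong's period-index theorem.

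\begin{subsec}\label{conv}
The field $k$ is always algebraically closed of characteristic zero. We follow \cite{Mo} for Hopf algebras and \cite{KL} for GK-dimension. Results in \cite{BZ,GZ1,GZ2,WZZ1} are numbered as in the arXiv versions. The following facts are used freely.

A domain $K$ of finite GK-dimension is an Ore domain, with division ring of fractions $\Fract K$. A Hopf domain of finite GK-dimension has bijective antipode \cite[Theorem A]{Sk}. Domains of GK-dimension at most one are commutative, and Hopf domains of GK-dimension at most one are group algebras or enveloping algebras, hence pointed \cite[Lemma 4.5, Proposition 2.1]{GZ1}.
\end{subsec}

\section{The Hopf algebras which fail \nat}

\begin{construction}[{\cite[Convention 2.5]{WZZ1}}]\label{con}
Let $n,p_1,\dots,p_s$ be pairwise relatively prime positive integers, with $s\ge2$ and $1<p_1<\dots<p_s$. Put $m=p_1\cdots p_s$ and $m_i=m/p_i$. Let $q$ be a primitive $m$-th root of unity, and let $\alpha_1,\dots,\alpha_s$ be scalars, not all equal. The algebra $B(n,\{p_i\},q,\{\alpha_i\})$ has generators $x^{\pm1},y_1,\dots,y_s$ and relations
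\[
y_ix=q^{m_i}xy_i,\qquad y_iy_j=y_jy_i,\qquad
y_j^{p_j}=y_i^{p_i}+(\alpha_j-\alpha_i)(x^{mn}-1).
\]
It is a Hopf algebra with $x$ grouplike and $\Delta(y_i)=y_i\otimes1+x^{m_in}\otimes y_i$. It is affine and noetherian, satisfies \Hzr, and fails \nat\ \cite[Lemma 2.3, Proposition 2.4, Theorem 2.7]{WZZ1}.
\end{construction}

\section{Comodule algebras and other preliminaries}

From here through Section \ref{nonneg}, $H$ is a Hopf domain with $\GKdim H\le2$, and $D=\Fract H$.

\begin{subsec}\label{comod}
Comodules are right comodules, finite dimensional unless the contrary is evident. A \emph{constituent} is a composition factor. The coaction on $Y$ is given by an invertible matrix $T_Y\in\End(Y)\otimes H$, and $T_{Y\otimes Y'}=T_YT_{Y'}$. The entries of $T_Y$ span a subcoalgebra $C(Y)$, and its trace is the character $\chi_Y$. The simple characters form a basis of a subalgebra $R=R(H)$ of $H$. Their integer span is the Grothendieck ring $R_\ZZ$.

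Let $Y^*$ and ${}^*Y$ be the duals formed with $S$ and $S^{-1}$. Then $\Hom_k(Y,Y')=Y'\otimes Y^*$ and
\[
\Hom^H(X\otimes Y,Y')=\Hom^H(X,Y'\otimes Y^*)=\Hom^H(Y,{}^*X\otimes Y').
\]
Given a comodule map $X\otimes M\to M'$ and a subcomodule $N\subseteq M'$, the set $\{m\in M\mid Xm\subseteq N\}$ is a subcomodule, being the kernel of $M\to{}^*X\otimes(M'/N)$.

The space $\End(Y)=Y\otimes Y^*$ is a comodule algebra under $\rho(a)=T_YaT_Y^{-1}$. Transposing the matrices $T_Y$ gives a contravariant equivalence from $H$-comodules to $\Hcop$-comodules. It preserves tensor products, characters and the spaces $C(Y)$.
\end{subsec}

\begin{lemma}\label{rank}
If $H$ is affine and $K$ is a subalgebra with $\GKdim K>1$, then $D=(\Fract K)H$, and $D$ has finite left dimension over $\Fract K$.
\end{lemma}

\begin{proof}
This is a standard argument. Let $F\ni1$ be a finite dimensional generating space. If the chain $(\Fract K)F^n$ never stops, each $F^n$ contains $n$ elements which are left independent over $K$, whence $\GKdim H\ge\GKdim K+1$. So $(\Fract K)H$ is finite dimensional. Nonzero elements of $H$ then act bijectively on it from the right, so it equals $D$.
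\end{proof}

The common denominator argument in the next proof appears in \cite[Lemma 3.1]{HTWZ}.

\begin{lemma}\label{local}
If $C$ is a finite dimensional subcoalgebra of $H$, then $C$ and $S(C)$ generate a Hopf subalgebra. Hence $H$ is a directed union of affine Hopf subalgebras.
\end{lemma}

\begin{proof}
Let $K=k\langle C\rangle$. The entries of $T_Y^{-1}$ span $S(C(Y))$, so $S(C)$ and $S^2(C)$ lie in $\Fract K$. Thus $I=\{h\in K\mid S^2(C)h\subseteq K\}$ is nonzero. By \S\ref{comod} it is a right coideal, so it contains some $h$ with $\epsilon(h)=1$. For $c\in S^2(C)$ we get $c=\sum ch_1S(h_2)\in K\,S(K)$.
\end{proof}

By a \emph{matrix algebra} we mean an algebra isomorphic to some $M_e(k)$.

\begin{lemma}\label{matrix}
Let $A$ be a finite dimensional $H$-comodule algebra.
\begin{enumerate}
\item[(a)] If products of nonzero costable ideals of $A$ are nonzero, then $A$ is a matrix algebra.
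\item[(b)] This holds when $A$ is a costable subalgebra of $\End(L)$ and $L$ has no nonzero proper $A$-stable subcomodule.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathfrak m$ be a maximal ideal, with simple module $M$. Let $e\in A$ be an idempotent which is $1$ on $M$ and $0$ on the other simple modules. Make $M\otimes D$ an $A\otimes D^{\mathrm{op}}$-module, with $A$ acting through its coaction $\rho$. Applying $\epsilon$ shows that $\rho(e)$ is nonzero on $M\otimes H$. So some composition factor of $M\otimes D$ is a simple $(A/\mathfrak m)\otimes D^{\mathrm{op}}$-module. This factor has $D$-dimension $\dim M$, and is therefore all of $M\otimes D$. Thus $\rho(\mathfrak m)\subseteq\mathfrak m\otimes H$. Since some product of maximal ideals is zero, one of them is zero.

(b) Each nonzero costable ideal $I$ satisfies $IL=L$.
\end{proof}

Now let $A$ be a comodule algebra which is a matrix algebra. A \emph{bimodule} will mean an $A$-bimodule in the category of comodules. Each bimodule decomposes as $X=A\otimes X^A$, where $X^A=\{x\mid ax=xa\text{ for all }a\in A\}$. Call $X$ \emph{invertible} if $\dim X^A=1$. Write $X^\vee\subseteq\Hom_k(X,A)$ for the bimodule of right $A$-linear maps. Part (a) below is the usual passage to a dual tensor category \cite[Chapter 7]{EGNO}.

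\begin{lemma}\label{morita}
\begin{enumerate}
\item[(a)] The functor $X\mapsto X^A$ is a monoidal equivalence from bimodules to comodules over a Hopf domain $H_A$. As algebras, $A\otimes H_A\cong A\otimes H$. So $\GKdim H_A=\GKdim H$, and $H_A$ is affine if $H$ is.
\item[(b)] If $H_A$ is pointed, so is $H$.
\item[(c)] If $W$ is a simple comodule and all constituents of $W\otimes W^*$ have dimension $1$, then $\dim W=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Bimodules are projective over $A$ on both sides. They therefore form a rigid monoidal category under $\otimes_A$, one of the two duals being $X^\vee$. The functor $X\mapsto X^A$ is exact, faithful and monoidal, so reconstruction \cite[\S5.4]{EGNO} yields the Hopf algebra $H_A$.

Give $A\otimes H$ the coaction $\id\otimes\Delta$, and let $A$ act on both sides through $\rho$. Composition with $\id\otimes\epsilon$ identifies the morphisms $X\to A\otimes H$ with the $A$-$A$-linear maps $X\to A$, that is, with $(X^A)^*$. This is the universal property of the regular $H_A$-comodule. As $\id\otimes\epsilon$ is multiplicative, the algebra $H_A$ is the centralizer of $\rho(A)$ in $A\otimes H$. This gives $A\otimes H_A\cong A\otimes H$. It also embeds $H_A$ in the endomorphism ring of the simple module $M\otimes D$ from the previous proof, which is a division ring.

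(b) Let $L$ be a simple object among the left $A$-modules in the category of comodules. If $A\ne\End(L)$, choose a sub-bimodule $N\supset A$ of $\End(L)$ with $N/A$ simple. Then $N^A=k\oplus ka$ for some $a$. The costable subalgebra generated by $N$ has $a$ in its center, contrary to Lemma \ref{matrix}(b). So $A=L\otimes L^*$. For any simple comodule $W$, the bimodule $L\otimes W\otimes L^*$ is then simple, hence invertible, and $\dim W=1$.

(c) Apply the first part of the proof of (b) with $A=k$ and $L=W$.
\end{proof}

\begin{lemma}\label{graded}
If $V$ is a simple comodule and no two of the powers $V^{\otimes n}$, $n\ge0$, have a common constituent, then $\dim V=1$.
\end{lemma}

\begin{proof}
Put $C=C(V)$. By hypothesis, $k\langle C\rangle=\bigoplus_nC^n$ is graded. In its graded ring of fractions, $S(C)$ has degree $-1$ and $S^2(C)$ has degree $1$. By Lemma \ref{local}, the Hopf subalgebra $K$ generated by $CS(C)$ lies in degree $0$. So the powers of a nonzero element of $C$ are independent over $K$, and $\GKdim K\le1$. Thus $K$ is pointed, and Lemma \ref{morita}(c) applies.
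\end{proof}

\begin{subsec}\label{adj}
Let $H_{\ad}$ denote $H$ with the coaction $\ad(h)=\sum h_2\otimes S^{-1}(h_1)h_3$. Characters are coinvariant. If $\ad(f)=\sum f_0\otimes f_1$, then
\[
\ad(fh)=\sum f_0h_2\otimes S^{-1}(h_1)f_1h_3 .
\]
This formula has the following consequences.
\begin{enumerate}
\item[(a)] Left multiplication by $R$ commutes with $\ad$.
\item[(b)] If $F$ is a subcomodule of $H_{\ad}$, then $F\,C(Y)$ is a subcomodule, and is a quotient of ${}^*Y\otimes F\otimes Y$. If $W$ is simple, then $C(W)\cong{}^*W\otimes W$.
\item[(c)] The map $f\otimes y\mapsto\sum y_0\otimes fy_1$ is a left $R$-linear isomorphism of comodules $H_{\ad}\otimes Y\to{}^{**}Y\otimes H_{\ad}$.
\end{enumerate}
\end{subsec}

\section{Degree functions}

Whenever $H$ is affine, we fix a comodule $Z\supseteq k$ such that $C(Z)$ generates $H$. Put $H_n=C(Z)^n$ and $\gamma(n)=\dim H_n$, so that $\gamma(n)\le n^{2+o(1)}$. The \emph{length} $|Y|$ of a comodule is the least $n$ with $C(Y)\subseteq H_n$. Every simple comodule is a constituent of some $Z^{\otimes n}$.

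\begin{lemma}\label{degree}
Suppose that $R\ne k$ and that $\chi_Z$ is central in $R$. Then there is a function $\nu$ from nonzero comodules to $\mathbb R$ such that
\[
\nu(Y\otimes Y')=\nu(Y)+\nu(Y'),\qquad \nu(Y)\le|Y|,\qquad \nu(Z)=1,
\]
and $\nu(Y)$ is the maximum of $\nu$ on the constituents of $Y$. If $\GKdim R=1$, its values are rational.
\end{lemma}

\begin{proof}
We use the Choquet-Deny argument from potential theory. Since $R$ is a domain other than $k$, there are infinitely many simple comodules $U_1,U_2,\dots$. Let $N(U,U')$ be the multiplicity of $U'$ in $Z\otimes U$, and fix an integer $\lambda>\dim Z$. The series $G=\sum_n\lambda^{-n}N^n$ converges entrywise.

The function $h_j(U)=G(U,U_j)/G(k,U_j)$ satisfies $Nh_j\le\lambda h_j$, with equality away from $U_j$. Hence $h_j\le\lambda^n$ on the constituents of $Z^{\otimes n}$. Each row of $N$ has finite support, so a pointwise limit of a subsequence is a solution of
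\[
Nh=\lambda h,\qquad h\ge0,\qquad h(k)=1 .
\]
These solutions form a compact convex set. Let $\phi_\lambda$ be an extreme point, extended additively to $R_\ZZ$.

Let $W$ be a constituent of $Z^{\otimes n}$. The function $\xi\mapsto\phi_\lambda(\xi\chi_W)$ is a nonnegative solution of $Nh=\lambda h$. It is at most $\lambda^n\phi_\lambda$ on simple characters, because $\chi_Z$ is central. By extremality it equals $\phi_\lambda(\chi_W)\phi_\lambda$. So $\phi_\lambda$ is a ring homomorphism, with $\phi_\lambda(\chi_W)\le\lambda^n$ and $\phi_\lambda(\chi_W)\phi_\lambda(\chi_{W^*})\ge1$.

For $\xi\in R_\ZZ$, let $\nu(\xi)\in\mathbb R\cup\{-\infty\}$ be the limit of $\log|\phi_\lambda(\xi)|/\log\lambda$ along a fixed nonprincipal ultrafilter. Then $\nu(Y):=\nu(\chi_Y)$ has the stated properties. Moreover, $\nu$ vanishes on nonzero integers, and $\nu(\xi+\eta)\le\max(\nu(\xi),\nu(\eta))$. If $\GKdim R=1$, then $\chi_Z$ and $\chi_Y$ commute and satisfy a nonzero integer polynomial. Two of its monomials must have the same value under $\nu$, so $\nu(Y)\in\mathbb Q$.
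\end{proof}

We call $\nu(Y)$ the \emph{degree} of $Y$, and put $\nu(0)=-\infty$. For the rest of this section, such a function is fixed.

\begin{subsec}\label{arrows}
For a simple comodule $U$, let $\nabla(U)$ be the sum of the subcomodules $Q\supseteq U$ of its injective hull with $\nu(Q/U)<\nu(U)$. It may be infinite dimensional. It has two basic properties.
\begin{enumerate}
\item[(a)] If $N\subseteq Y$ and $\nu(Y/N)<\nu(U)$, then every comodule map $N\to\nabla(U)$ extends uniquely to $Y$.
\item[(b)] Every $Y\ne0$ has a nonzero map to some $\nabla(U)$ with $\nu(U)=\nu(Y)$.
\end{enumerate}
For (a), extend into the injective hull; uniqueness holds because nonzero subcomodules of $\nabla(U)$ contain $U$. For (b), take a quotient of $Y$ of degree $\nu(Y)$ and of least dimension.

An \emph{arrow} from $U$ to $U'$ with \emph{label} $Y$ is a nonzero comodule map $Y\otimes\nabla(U)\to\nabla(U')$, where $\nu(Y)+\nu(U)=\nu(U')$. By (a) and (b), an arrow is determined by its restriction to $Y\otimes U$, and every $Y\ne0$ labels an arrow out of every $U$. The image of $Y\otimes U$ contains $U'$. So $U'$ is a constituent of $Y\otimes U$, and the composite of arrows labelled $Y$ and $Y'$ is an arrow labelled $Y'\otimes Y$.

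Let $\bA(U)$ be the sum of the subcomodules of $\Hom_k(U,\nabla(U))$ of degree at most $0$. By (a), its elements extend to operators on $\nabla(U)$, and composition makes $\bA(U)$ a comodule algebra. Each arrow from $U$ to $U$ maps its label into $\bA(U)$. Conversely, each nonzero finite dimensional subcomodule of $\bA(U)$ has degree $0$ and labels such an arrow. Hence products of nonzero subcomodules are nonzero. By Lemma \ref{matrix}, \emph{every finite dimensional costable subalgebra $A$ of $\bA(U)$ is a matrix algebra}, and $\nu(A)=0$.

Every simple comodule $V$ embeds in a simple $A$-bimodule, namely any simple quotient of $A\otimes V\otimes A$. Any simple bimodule containing $V$ equals $AVA$, and so has degree $\nu(V)$.

Say that $A$ \emph{absorbs} $Y$ if every arrow out of $U$ labelled $Y$ can be followed by an arrow back to $U$ in such a way that the composite maps its label into $A$.
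\end{subsec}

\begin{lemma}\label{absorb}
Let $\cV$ be a set of simple comodules with degrees in $(0,1]$, one of them of degree $1$. Let $A$ be a finite dimensional costable subalgebra of $\bA(U)$ which absorbs $AU$, and absorbs $A\otimes V$ for all $V\in\cV$.
\begin{enumerate}
\item[(a)] There is an invertible bimodule $g$ with $\nu(g\otimes_AX)=\nu(X)+1$ for all bimodules $X$.
\item[(b)] If $\cV$ contains all simple comodules with degrees in $(0,1]$, then $H$ is pointed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=AU$. Note that $\nu(X\otimes_AX')\le\nu(X)+\nu(X')$ always. We first prove the following claim.

\emph{Let $X$ be a bimodule generated as a right module by the image of an absorbed comodule $Y$. If $\nu(X\otimes_AQ)=\nu(Y)+\nu(U)$, then $X^\vee$ has a nonzero sub-bimodule of degree at most $-\nu(Y)$.}

Choose $f:X\otimes_AQ\to\nabla(U')$ as in \S\ref{arrows}(b). Its composite with the surjection $Y\otimes Q\to X\otimes_AQ$ extends to an arrow from $U$ to $U'$. Absorption provides a return arrow, whose label $Y'$ has degree $-\nu(Y)$. Define
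\[
Y'\otimes X\longrightarrow\Hom_k(Q,\nabla(U)),\qquad y'\otimes x\longmapsto\bigl(q\mapsto y'f(x\otimes q)\bigr).
\]
This comodule map is nonzero and right $A$-linear. It takes the image of $Y'\otimes Y$ into $A$, so all its values lie in $A$. It therefore gives a nonzero map $Y'\to X^\vee$, whose image generates the required sub-bimodule.

Apply the claim with $X=Q\otimes A$ and $Y=Q$. We obtain a nonzero quotient $X_0$ of $Q\otimes A$ with $\nu(X_0^\vee)\le-\nu(U)$. Any bimodule $X$ embeds in $X\otimes_AX_0\otimes_AX_0^\vee$, so $\nu(X)\le\nu(X\otimes_AQ)-\nu(U)$. Thus $\nu(X\otimes_AQ)=\nu(X)+\nu(U)$ for all $X$.

Now let $X$ be a simple bimodule containing some $V\in\cV$, and put $c=\nu(V)$. The claim, with $Y=A\otimes V$, gives $\nu(X^\vee)\le-c$. If $X'$ is a composition factor of the $n$-th tensor power of the bimodule $X$, then $\nu(X')\le nc$ and $\nu(X'^\vee)\le-nc$. Since $A\subseteq X'\otimes_AX'^\vee$, it follows that $\nu(X')=nc$. By Lemma \ref{graded} for $H_A$, the bimodule $X$ is invertible.

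For (a), take $g=X$ with $c=1$; the formula follows from $\nu(g)=1$ and $\nu(g^\vee)\le-1$. For (b), we have shown that all simple bimodules with degrees in $(0,1]$ are invertible. Tensoring with powers of $g$ shows that all simple bimodules are invertible. Now use Lemma \ref{morita}(b).
\end{proof}

\section{$\GKdim R>1$}\label{big}

\begin{proposition}\label{bigprop}
If $H$ is affine and $\GKdim R>1$, then $H$ is pointed.
\end{proposition}

\begin{proof}
Put $F=\Fract R$. By Lemma \ref{rank} and \S\ref{adj}(a), $L=F\otimes_RH_{\ad}$ is a finite dimensional $F$-space with an $F$-linear coaction. So all coefficients of $\ad$ lie in one finite dimensional subcoalgebra $C_0$.

The composition factors of $L$ have the form $F\otimes U$ with $U$ simple. Let $Z_0$ be the direct sum of these $U$, with multiplicities, and put $z=\chi_{Z_0}$. By \S\ref{adj}(b), $Z_0$ contains every constituent of ${}^*W\otimes W$, for every simple $W$. By \S\ref{adj}(c), $z\xi=S^{-2}(\xi)z$ for $\xi\in R$. Hence $S(z)\xi=S^2(\xi)S(z)$, and $Z_0\otimes Z_0^*$ has central character.

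By Lemma \ref{local}, $C(Z_0\otimes Z_0^*)$ generates a Hopf subalgebra. By Lemma \ref{morita}(c), it is enough to show that this subalgebra is pointed. It inherits the stated properties of $C_0$ and $Z_0$, so we replace $H$ by it and take $Z=Z_0\otimes Z_0^*$. We may assume that it has a nontrivial simple comodule. Lemma \ref{degree} then supplies a degree function.

We show that each $\nabla(U)$ is finite dimensional. Let $Q\ne0$ be a finite dimensional subcomodule. It has socle $U$, and $U$ occurs in it once. So a primitive idempotent of $C(Q)^*\subseteq\End(Q)$ belonging to $U$ has rank one, and generates the ideal $\Hom_k(Q,U)$. Dually, ${}^*U\otimes Q$ is a quotient of the subcomodule $C(Q)$ of $H_{\ad}$. Thus $C(Q)\subseteq C(U)C_0$. Since $Q$ embeds in $C(Q)$, its dimension is bounded.

From any simple $W$, an arrow labelled ${}^*W$ leads to a constituent of $Z_0$. Choose a constituent $U$ of $Z_0$ from which as few constituents of $Z_0$ as possible can be reached by arrows. Then every arrow out of $U$ can be followed by an arrow back to $U$. So the finite dimensional algebra $\bA(U)$ absorbs every comodule, and Lemma \ref{absorb}(b) applies.
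\end{proof}

\section{$\GKdim R=1$ and some degree is negative}\label{neg}

In this section and the next, $H$ is affine and $\GKdim R=1$. Then $R$ is commutative, and we fix $\nu$ as in Lemma \ref{degree}. In this section, we assume that some simple comodule $W_0$ has negative degree.

\begin{lemma}\label{product}
Fix simple comodules $U$ and $U'$ of degree $0$. Let $Q\ne0$ be a subcomodule of $\nabla(U)$. Let $Q'$ be a comodule with a unique maximal subcomodule $N$, such that $\nu(N)<0$ and $Q'/N=U'$. If $|Q|,|Q'|\le n$, then $\dim Q\cdot\dim Q'\le n^{1+o(1)}$.
\end{lemma}

\begin{proof}
Let $H_{\le0}$ and $H_{<0}$ be the sums of the $C(Y)$ with $\nu(Y)\le0$ and $\nu(Y)<0$, respectively. Put
\[
f(n)=\dim(H_n\cap H_{\le0}),\qquad b(n)=f(n)-\dim(H_n\cap H_{<0}).
\]
The function $b$ is nondecreasing. With $c=|W_0|$, multiplication by $\chi_{W_0}$ shows that $b(n+c)\le f(n+c)-f(n)$. Summing gives $nb(n)\le\gamma(n+cn)$, so $b(n)\le n^{1+o(1)}$.

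Let $Y=Q\otimes Q'$ and $E=C(Y)^*\subseteq\End(Y)$. Let $e\in E$ be a primitive idempotent belonging to a constituent of degree $0$. Then $\dim eY\le d:=\dim U\dim U'$. The ideal $EeE$ vanishes on $C(Y)\cap H_{<0}$, so $\dim EeE\le b(2n)$.

Let $\phi=\phi e$ be a nonzero functional on $Y$. Then $\phi E$ is dual to a quotient $Y_1$ of $Y$ with no nonzero subcomodule of negative degree. The map $Y\to Y_1$ factors through $Q\otimes U'$ and is nonzero on $U\otimes U'$. So $Q$ embeds in $Y_1\otimes U'^*$, and $\dim\phi E\ge\dim Q/\dim U'$.

Dually, $Y_2=EeY$ has no nonzero quotient of negative degree. It lies in $U\otimes Q'$ but not in $U\otimes N$. So $U^*\otimes Y_2$ maps onto $Q'$, and $\dim Y_2\ge\dim Q'/\dim U$.

Choose $a_1,\dots,a_t\in E$, with $t\ge\dim Y_2/d$, such that $a_ieY\not\subseteq\sum_{j<i}a_jeY$. Choose functionals $\psi_i$ which vanish on this sum but not on $a_ieY$. Composition with $\psi_i$ kills $\sum_{j<i}a_jeE$ and maps $a_ieE$ onto $\psi_ia_ieE$. Therefore
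\[
b(2n)\ge\dim EeE\ge t\dim Q/\dim U'\ge\dim Q\dim Q'/d^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{closure}
Let $\cV$ be a finite set of simple comodules. For at least one of $H$ and $\Hcop$, there are a simple $U$ and a finite dimensional costable subalgebra $A\subseteq\bA(U)$ which absorbs $AU$, and absorbs $A\otimes V$ for all $V\in\cV$.
\end{lemma}

\begin{proof}
The degrees form a subsemigroup of $\mathbb Q$ with elements of both signs, hence a group. For $V\in\cV$, choose $Y_V$ of degree $-\nu(V)$, and put $Y_0=k\oplus\bigoplus_VY_V\otimes V$. Let $\cF$ be the set of constituents of degree $0$ of the tensor powers of $Y_0$.

There is a polynomial relation $p(\chi_{Y_0},\chi_{W_0})=0$, and since $R$ is a domain we may assume that $p(t,0)\ne0$. So $\chi_{Y_0}$ is algebraic modulo the span of the characters of negative degree. Thus $\cF$ is finite.

Call a comodule \emph{admissible} if it has degree $0$ and its constituents of degree $0$ lie in $\cF$. Tensor products of admissible comodules are admissible, and arrows with admissible labels lead from $\cF$ to $\cF$. Choose $U\in\cF$ from which such arrows reach as few members of $\cF$ as possible. From each member reached, fix an arrow back to $U$ with admissible label.

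Let $\bB$ be the sum of the admissible subcomodules of $\bA(U)$, and $\bB_m$ the sum of those of length at most $m$. Then $\bB_m\bB_{m'}\subseteq\bB_{m+m'}$. Each $\bB_m$ is finite dimensional, since $\bB_mU$ embeds in $H_{m+|U|}$.

Suppose first that $\bB_m=\bB_{2m}$ for arbitrarily large $m$. For such $m$, the space $A=\bB_m$ is a subalgebra. Follow an arrow out of $U$ labelled $A\otimes V$ by any arrow labelled $Y_V$. The label $Y_V\otimes A\otimes V$ is admissible because $R$ is commutative, so we can continue with one of the fixed return arrows. The total label is admissible, and its length exceeds $m$ by at most a constant. For $m$ large it is therefore mapped into $\bB_{2m}=A$. The same applies to $AU$, which is itself admissible. So $A$ is as required.

Suppose instead that $\bB_m\ne\bB_{2m}$ for all $m\ge m_0\ge1$. We claim that
\begin{equation}\label{E1}\tag{E5.2.1}
\dim\bB_n\ge\tfrac14(n/m_0)^{3/5}\qquad(n\ge m_0).
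\end{equation}
Consider a pair $(A,m)$, where $m\ge m_0$ and $A\subseteq\bB_m$ is a costable subalgebra with $\dim A\ge(m/m_0)^{3/5}$. The first such pair is $(k,m_0)$. The bimodule $N=A\bB_{2m}A$ properly contains $A=N^0$, and $N^j\subseteq\bB_{(3j+1)m}$. Let $l\le\infty$ be the first index with $N^{l+1}=N^l$. Dimensions of bimodules are multiples of $\dim A$, so $\dim N^j\ge(j+1)\dim A$ for $j\le l$. Hence
\[
\dim\bB_n\ge\frac n{4m}\dim A\qquad\text{for }m\le n\le(3l+1)m,
\]
which gives \eqref{E1} in this range. If $l$ is finite, then $N^l$ is a matrix algebra, so $\dim N^l=e^2\dim A$ for an integer $e\ge2$. We have $3l+1\le3e^2-2\le e^{10/3}$. So $(N^l,(3l+1)m)$ is another such pair, and \eqref{E1} follows by induction.

In this case the subcomodules $\bB_nU$ of $\nabla(U)$ have length at most $n+|U|$, and dimension at least a positive constant times $n^{3/5}$. If the same case occurs for $\Hcop$, transposition gives comodules $Q'$ as in Lemma \ref{product} with the same bounds. Since $3/5+3/5>1$, this contradicts that lemma.
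\end{proof}

\begin{proposition}\label{negprop}
Under the hypotheses of this section, $H$ is pointed.
\end{proposition}

\begin{proof}
We may pass freely between $H$ and $\Hcop$. By Lemmas \ref{closure} and \ref{absorb}(b), it suffices to show that only finitely many simple comodules have degrees in $(0,1]$.

Apply Lemmas \ref{closure} and \ref{absorb}(a) to a single simple comodule of degree $1$. We obtain $A$ and a grouplike element $g\in H_A$ which shifts the degrees of bimodules by $1$. If $\GKdim R(H_A)>1$, then $H$ is pointed by Proposition \ref{bigprop} and Lemma \ref{morita}(b).

Otherwise $R(H_A)$ is commutative and algebraic over $k[g^{\pm1}]$. It is a free $k[g^{\pm1}]$-module, with one basis element for each $\langle g\rangle$-orbit of simple bimodules. The powers of the character of a generating $H_A$-comodule span a submodule of finite rank. So they involve only finitely many basis elements, and there are only finitely many orbits. Each orbit has one member with degree in $(0,1]$. By \S\ref{arrows}, every simple comodule with degree in $(0,1]$ embeds in one of these finitely many bimodules.
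\end{proof}

\section{$\GKdim R=1$ and no degree is negative}\label{nonneg}

We now assume that $\nu(Y)\ge0$ for all $Y\ne0$, and derive a contradiction. We split each simple comodule into tensor factors belonging to different lengths, much as in Steinberg's tensor product theorem. We then show that there are too many factors for the growth of $H$ to allow.

Choose an integer $\beta\ge2$ with $S^{\pm1}(H_1)\subseteq H_{\beta-1}$, and put $\theta=5\beta^3$.

\begin{subsec}\label{factor}
Fix a simple comodule $W$. For $r\ge0$, let $\cE_r$ be the algebra of all $\phi\in\End(W)$ such that $1\otimes\phi$ preserves every subcomodule $N$ of every $Y\otimes W$ with $|Y|\le r$. These algebras decrease, starting from $\cE_0=\End(W)$.

If $\phi\in\cE_r$, then $T_W^{-1}\phi T_W=(T_YT_W)^{-1}\phi\,(T_YT_W)$ preserves each $N\otimes H$, and so lies in $\cE_r\otimes H$. The matrix $T_W^{-1}$ makes $W$ a simple $\Hcop$-comodule. By Lemma \ref{matrix}(b), $\cE_r$ is a matrix algebra. Its centralizer $A_r$ in $\End(W)$ is a matrix algebra which is costable under $\rho$, and $\End(W)=A_r\otimes\cE_r$.

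Consider the right $D$-space $\Sigma_r=T_W(\cE_r\otimes D)$, of dimension $\dim\cE_r$. For $\Phi\in\End(W)\otimes D$, each of the following conditions is equivalent to $\Phi\in\Sigma_r$:
\begin{align}
&\rho(a)\Phi=\Phi a\quad\text{for all }a\in A_r;\label{E2}\tag{E6.1.1}\\
&T_Y\Phi(N)\subseteq N\otimes D\quad\text{for all $Y$ and $N$ as above.}\label{E3}\tag{E6.1.2}
\end{align}
Note that \eqref{E3} is a system of linear equations in the entries of $\Phi$, with left coefficients in $H_r$.

Let $h(r)$ be the least $m$ such that $\Sigma_r$ has a nonzero element with entries in $H_m$. The function $h$ is nondecreasing, $h(0)=0$, and $h(r)$ depends only on $\cE_r$. Expanding along a basis of $\cE_r$ in \eqref{E2}, we find a nonzero $u_r\in\Sigma_r\cap(A_r\otimes H_{h(r)})$. It is invertible in $A_r\otimes D$, because its right annihilator there is an ideal by \eqref{E2}.

Call $r$ \emph{good for $W$} if $h(\theta r)\le r$, and \emph{bad for $W$} otherwise. Call $r$ \emph{regular} if $r\ge4$ is a power of $2$ and $\gamma(r/2)\le32\gamma(r/4)$.
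\end{subsec}

\begin{lemma}\label{bad}
There is a constant $c$, independent of $W$, such that at most $c\log\dim W$ regular numbers are bad for $W$.
\end{lemma}

\begin{proof}
We compare the numbers of equations and unknowns, as in Siegel's lemma. Let $s_0=0$, and let $s_1<\dots<s_l$ be the indices at which $\cE_r$ drops. Put
\[
d_j=\dim\cE_{s_j},\qquad \iota_j=d_{j-1}/d_j,\qquad t_j=h(s_{j-1})+s_j .
\]
As the $\cE_r$ are matrix algebras, $\iota_j\ge2$. Also $\prod_j\iota_j\le(\dim W)^2$.

Inside $\Sigma_{s_{j-1}}$, the subspace $\Sigma_{s_j}$ is cut out by $d_{j-1}-d_j$ equations with coefficients in $H_{s_j}$. If $m+h(s_{j-1})<h(s_j)$, they have no nonzero solution in $u_{s_{j-1}}(\cE_{s_{j-1}}\otimes H_m)$. Comparing dimensions over $k$, we get
\begin{equation}\label{E4}\tag{E6.2.1}
\gamma(m)\le(1-1/\iota_j)\,\gamma(m+t_j).
\end{equation}

Let $r$ be regular and bad, and let $j$ be least with $h(s_j)>r$. Then $s_j\le\theta r$ and $t_j\le(\theta+1)r$. If $t_j\le r/4$, then \eqref{E4} holds for all $m\le r/2$. Iterating it from $m=r/4$ gives $\lfloor r/4t_j\rfloor\le\iota_j\log32$. So in every case
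\[
t_j/(\theta+1)\le r\le20\iota_jt_j .
\]
This interval contains at most $\log_2(40(\theta+1)\iota_j)$ powers of $2$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{good}
Let $r$ be good for $W$, and let $W'$ be a constituent of $Y\otimes W$, where $|Y|\le\theta r$.
\begin{enumerate}
\item[(a)] $\nu(W')\ge\nu(W)-\beta r$.
\item[(b)] $W$ is a constituent of $Y'\otimes W'$ for some $Y'$ with $|Y'|\le\beta(|Y|+\beta r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=A_{\theta r}$ and $u=u_{\theta r}\in A\otimes H_r$. Let $A$ act on $A\otimes H$ as in the proof of Lemma \ref{morita}. By \S\ref{comod},
\[
L=\{\xi\in A\otimes H\mid\rho(A)\xi\subseteq A\otimes H_r\}
\]
is an $A$-stable subcomodule with $|L|\le r$. It contains $u$, by \eqref{E2}. So $A$ embeds in $L\otimes L^*$, and $\nu(A)\le|A|\le\beta r$.

Write $W=P\otimes P_1$, with $A=\End(P)$ and $\cE_{\theta r}=\End(P_1)$. Likewise write $A=P\otimes P_2$ as a left $A$-module. Since $\rho(a)=uau^{-1}$ for $a\in A$, we have $T_W=uv_1$ and $T_A=uv_2$ for invertible $v_i\in\End(P_i)\otimes D$.

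By the definition of $\cE_{\theta r}$, every subcomodule of $Y\otimes W$ has the form $N_0\otimes P_1$ with $N_0\subseteq Y\otimes P$. For either $i$, a subspace $N_0\otimes P_i$ is a subcomodule exactly when $T_Yu$ preserves $N_0\otimes D$. Hence $W'=P'\otimes P_1$ for a subquotient $P'$ of $Y\otimes P$, and $X=P'\otimes P_2$ is a subquotient of the comodule $Y\otimes A$, with $X\otimes_AW=W'$. The surjection $X\otimes W\to W'$ embeds $W$ in ${}^*X\otimes W'$, which proves (b).

Let $v$ be the matrix induced by $T_Yu$ on $P'$. Then
\[
\chi_{W'}=\tr v\tr v_1,\quad\chi_W=\tr u\tr v_1,\quad
\chi_X=\tr v\tr v_2,\quad\chi_A=\tr u\tr v_2 .
\]
So $\chi_{W'}\chi_W^{-1}=\chi_X\chi_A^{-1}$ in $D$. As $R$ is commutative, $\chi_{W'}\chi_A=\chi_X\chi_W$. Taking degrees and using $\nu(X)\ge0$ gives (a).
\end{proof}

\begin{proposition}\label{nonnegprop}
The hypotheses of this section cannot hold.
\end{proposition}

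\begin{proof}
Let $n$ be large, and view the $H_i$ as subcomodules of $H_{\ad}$. Some constituent $W$ of $Z^{\otimes n}$ has degree $n$. So $H_n\supseteq{}^*W\otimes W$ has a constituent of degree at least $n$. Put $Z'={}^*Z\otimes Z$, so that $\nu(Z')\le|Z'|\le\beta$. By \S\ref{adj}(b) and the commutativity of $R$, each constituent of $H_{i+1}$ is a constituent of $Z'\otimes X$ for some constituent $X$ of $H_i$.

Working backwards and deleting cycles, we obtain distinct constituents $X_0=k$, $X_1,\dots,X_{n'}$ of $H_n$, with $n'\le n$, such that $X_{i+1}$ is a constituent of $Z'\otimes X_i$ and $\nu(X_{n'})\ge n$.

If $e$ is a primitive idempotent of the dual algebra $H^*$ belonging to $X_i$, then $eH_{\ad}$ is stable under left multiplication by $\chi_Z$. So $X_i$ has multiplicity at least $n$ in $H_{2n}$, and $\sum_i\dim X_i\le\gamma(2n)/n$. By concavity of the logarithm,
\begin{equation}\label{E5}\tag{E6.4.1}
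\sum_i\log\dim X_i\le(n+1)\log\bigl(1+\gamma(2n)/n^2\bigr)=o(n\log n).
\end{equation}

Fix $r$ with $1\le r\le n/4\beta$, and let $b$ be the number of $X_i$ for which $r$ is bad. Suppose that $r$ is good for both $X_i$ and $X_j$, where $i<j\le i+4\beta r$. By Lemma \ref{good}(b), $X_i$ is a constituent of some $Y'\otimes X_j$ with $|Y'|\le\theta r$. By Lemma \ref{good}(a), $\nu(X_j)\le\nu(X_i)+\beta r$.

Cut the sequence into at most $n/(4\beta r)+1$ runs of at most $4\beta r$ steps. In each run, the degree rises by at most $\beta r$ from the first good term to the last. Every other step has a bad endpoint, and raises the degree by at most $\beta$. Therefore
\[
n\le\beta r\bigl(n/(4\beta r)+1\bigr)+2\beta b\le n/2+2\beta b,
\]
and $b\ge n/4\beta$.

At most $\log_{32}\gamma(n)\le(2/5+o(1))\log_2n$ powers of $2$ between $4$ and $n$ fail to be regular. So there are at least $\frac12\log_2n$ regular numbers $r\le n/4\beta$. Lemma \ref{bad} now gives $c\sum_i\log\dim X_i\ge(n/8\beta)\log_2n$, contrary to \eqref{E5}.
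\end{proof}

\section{$H$ pointed and $G(H)\cong\ZZ$: skew primitive elements}\label{prim}

In this section and the next, $H$ is affine and pointed, satisfies \Hzr, and has $G(H)=\langle x\rangle\cong\ZZ$. An element $y$ is \emph{primitive of weight $n$} if $\Delta(y)=y\otimes1+x^n\otimes y$. It is \emph{trivial} if $y\in k(x^n-1)$.

\begin{subsec}\label{nichols}
Let $V_n$ be the space of primitives of weight $n$ modulo the trivial ones, with $x$ acting by conjugation, and put $V=\bigoplus_nV_n\ne0$. For the coradical filtration, $\gr H=\cB\#k[x^{\pm1}]$, where $\cB$ is a graded braided Hopf algebra. Its component $\cB^1=V$ generates the Nichols algebra $\fB(V)$. If $\dim V<\infty$, the graded dual $\cB^\#$ is generated by $V^*$. Homogeneous relations among primitives which are independent modulo the coradical hold in their Nichols algebra. For all this, see \cite{AS}. We also need three theorems.
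\begin{enumerate}
\item[(a)] (Kharchenko \cite[Theorem 2]{Kh}.) A connected graded braided Hopf algebra generated in degree one, with diagonal braiding, has a PBW basis with homogeneous generators. If a generator has finite height, that height is the order of its self-braiding scalar.
\item[(b)] (Heckenberger \cite{He}.) Consider a diagonal braiding of rank two with $q_{12}q_{21}=q_{11}^{-a}=q_{22}^{-b}$, where $a,b\ge0$ are least possible. If its Nichols algebra is finite dimensional, then $ab\le3$.
\item[(c)] (de Jong \cite{dJ}.) Over a finitely generated field of transcendence degree two over $k$, the degree of a central division algebra equals its order in the Brauer group.
\end{enumerate}

An eigenvector of weight $n$ and eigenvalue $q$ is \emph{minor} if $q^n$ is a root of unity other than $1$, and \emph{major} otherwise. A major eigenvector $\zeta$ generates a polynomial ring. By \cite{Ra}, a graded braided Hopf algebra having $\zeta$ as a primitive element of degree one is free over $k[\zeta]$. Since $\fB(V')$ maps onto $\fB(V'/k\zeta)$, we get:
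\begin{enumerate}
\item[(d)] If $V'$ is finite dimensional, $\zeta\in V'$ is major, and $\GKdim\fB(V')\le1$, then $\fB(V'/k\zeta)$ is finite dimensional.
\end{enumerate}
\end{subsec}

\begin{lemma}\label{basis}
The space $V$ has a basis of eigenvectors $\bar z,\bar y_1,\dots,\bar y_s$, with $s\ge0$, in which $\bar z$ is major and the $\bar y_i$ are minor. The module $\cB$ has finite rank over $k[\bar z]$, equal to the rank of $H$ over $k\langle x^{\pm1},z\rangle$.
\end{lemma}

\begin{proof}
Suppose that $x$ does not act locally finitely on $V_n$. Then $V_n$ has a subspace with basis $(v_i)_{i\in\ZZ}$ and braiding $v_i\otimes v_j\mapsto v_{j+n}\otimes v_i$. If $n=0$, its Nichols algebra is its symmetric algebra. If $n\ne0$, each quantum symmetrizer is the identity plus terms which all shift the sum of the indices in one direction. So the symmetrizers are injective, and the Nichols algebra is free. Either case contradicts $\GKdim\gr H\le2$. Thus $V$ has an eigenvector.

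A minor eigenvector lifts to a primitive $y$ with $xyx^{-1}=qy$. If $q^n$ has order $p$, then $y^p$ is primitive of weight $np$. It is nontrivial, since otherwise $k\langle x^{\pm1},y\rangle$ would be a noncommutative domain of GK-dimension one. Its class is major. So a major eigenvector $\bar z$ exists in any case.

The algebra $k\langle x^{\pm1},z\rangle$ has GK-dimension two, and a homogeneous $k[\bar z]$-basis of $\cB$ lifts to a basis of $H$ over it. This basis is finite by Lemma \ref{rank}. So $\dim V<\infty$, and by \S\ref{nichols}(d) all eigenvectors of $V/k\bar z$ are minor.

If $x$ were not diagonalizable on $V$, there would be a minor $y$ and an element $y'$ with $xy'x^{-1}=q(y'+y)$. Let $\ell$ be the order of $q$. Conjugation by $x^\ell$ fixes $\Fract k\langle x^{\pm1},y\rangle$ and sends $t=y'y^{-1}$ to $t+\ell$. The powers of $t$ are then left independent over this division ring, contrary to Lemma \ref{rank}.
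\end{proof}

\begin{subsec}\label{norm}
Assume that $s\ge1$. Let $y_i$ have weight $n_i$, with $xy_ix^{-1}=q_iy_i$. Put $q_{ij}=q_j^{n_i}$, and let $p_i\ge2$ be the order of $q_{ii}$. Each $y_i^{p_i}$ represents a nonzero multiple of $\bar z$. So $M=n_ip_i$ and $q_i^{p_i}$ do not depend on $i$. After inverting $x$ if necessary and rescaling the $y_i$, we have $M>0$ and
\begin{equation}\label{E6}\tag{E7.3.1}
y_i^{p_i}=z+\alpha_i(x^M-1),\qquad\text{where }z=y_1^{p_1}.
\end{equation}
The elements $x^M$ and $z$ commute with every $y_i$. Every primitive of weight greater than $M$ is trivial.

Put $e_{ij}=\gcd(p_i,p_j)$. We have $q_{ij}^{p_i}=q_j^M=1$ and $q_{ij}^{p_j}=q_i^M=1$, while $q_{ij}^{p_i/e_{ij}}=q_{jj}^{p_j/e_{ij}}$. So $q_{ij}$ has order exactly $e_{ij}$.
\end{subsec}

\begin{lemma}\label{index}
Fix $i$, and put $y=y_i$, $g=x^{n_i}$, $p=p_i$, $q=q_{ii}$ and $K=k\langle g^{\pm1},y\rangle$. Let $w\in H\setminus K$ commute with $y^p$ and satisfy
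\[
gwg^{-1}=q^cw,\qquad \Delta(w)-w\otimes1-g^r\otimes w\in K\otimes K,
\]
where $q^c\ne1$ and $q^r\ne1$. Then $q^{c+r}=1$ or $q^{cr}=-1$.
\end{lemma}

\begin{proof}
The Hopf subalgebra $H'=k\langle K,w\rangle$ has $G(H')=\langle g\rangle$, and $g^p$ and $y^p$ are central in it. So all its braiding scalars are $p$-th roots of unity. Apply Lemma \ref{basis} to $H'$, and \S\ref{nichols}(a) to the corresponding graded dual. Comparing Hilbert series, we see that the rank of $H'$ over $k[g^{\pm1},y^p]$ is a product of finite heights, each of which divides $p$. Hence the dimension of $D'=\Fract H'$ over the central subfield $k(g^p,y^p)$ divides a power of $p$.

Let $L$ be the center of $D'$. The subalgebra $D_1=L\langle g,y\rangle$ is central simple of degree $p$. So $D'=D_1\otimes_LD_2$, where the degree $m$ of $D_2$ divides a power of $p$. The order of $D'$ in the Brauer group divides $\operatorname{lcm}(p,m)$, and equals $pm$ by \S\ref{nichols}(c). Therefore $m=1$, and the centralizer of $g$ in $D'$ is the field $L(g)$.

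Choose $d\equiv-c\pmod p$ with $0<d<p$. Then $wy^d$ and $ywy^{d-1}$ lie in $L(g)$, and so commute. Cancelling $y^{d-1}$ gives
\begin{equation}\label{E7}\tag{E7.4.1}
wy^{d+1}w=ywy^{d-1}wy .
\end{equation}
Filter $H'$ by giving $K$ degree $0$ and $w$ degree $1$. In the associated graded Hopf algebra, $w$ becomes a nonzero skew primitive element. So \eqref{E7} holds in the Nichols algebra on $y$ and $w$.

That algebra has skew derivations $\partial$ and $\partial'$ which send $y\mapsto1$ and $w\mapsto0$, with
\[
\partial(ab)=\partial(a)b+\sigma(a)\partial(b),\qquad
\partial'(ab)=a\partial'(b)+\partial'(a)\,gbg^{-1}.
\]
Here $\sigma$ is the automorphism with $\sigma(y)=qy$ and $\sigma(w)=q^rw$. If $a+b+b'=d$, then $\partial'^d(y^awy^bwy^{b'})=(d)_q!\,q^{c(2a+b)}w^2$. Applying $\partial'^d\partial$ to \eqref{E7} and dividing by $(d)_q!\,q^{cd}$, we obtain
\[
q^r(d+1)_q\,w^2=\bigl(q^{-c}+q^{r+1}(d-1)_q+q^{2r}\bigr)w^2 .
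\]
This says that $(1-q^r)(q^r-q^{-c})w^2=0$. Finally, $w^2=0$ only if $q^{cr}=-1$.
\end{proof}

The substitution $y_i\mapsto y_i+\gamma_ix^{n_i}$ in the next proof comes from \cite[Lemma 2.3]{WZZ1}.

\begin{proposition}\label{commute}
If $i\ne j$, then $\gcd(p_i,p_j)=1$, $q_{ij}=1$ and $y_iy_j=y_jy_i$.
\end{proposition}

\begin{proof}
We first show that $q_{ij}q_{ji}=1$. This scalar is an $e_{ij}$-th root of unity, hence a power of both $q_{ii}$ and $q_{jj}$. Suppose that it is not $1$. By \S\ref{nichols}(b),(d), we may assume that $q_{ij}q_{ji}=q_{jj}^{-1}$. Then $p_j=e_{ij}$, so $n_i$ divides $n_j$. Apply Lemma \ref{index} to $w=y_j$, with $r=n_j/n_i$, $q^c=q_{ij}$ and $q^r=q_{ji}$. It gives $q_{jj}=-1$. But then $e_{ij}=2$ and $q_{ij}=q_{ji}=-1$, a contradiction.

It follows that $v=y_iy_j-q_{ij}y_jy_i$ is primitive of weight $n_i+n_j$. Suppose that $v$ is nontrivial. If it is major, then $n_i+n_j=M$. If it is minor, the first paragraph applied to $(y_i,v)$ and $(y_j,v)$ gives $q_{ii}^2=q_{jj}^2=1$. Either way $p_i=p_j=2$. Then $v=y_iy_j+y_jy_i$ differs from some $2\lambda y_i^2$ by a trivial primitive, and we replace $y_j$ by $y_j-\lambda y_i$. So we may assume that $v=\tau(x^{n_i+n_j}-1)$ with $\tau\in k$.

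Suppose that $e_{ij}>1$, so that $q_{ij}\ne1$. As $k$ is algebraically closed, there are scalars with
\[
(1-q_{ij})\gamma_i\gamma_j=-\tau,\qquad \gamma_i^{p_i}-\gamma_j^{p_j}=\alpha_j-\alpha_i .
\]
The elements $a=y_i+\gamma_ix^{n_i}$ and $b=y_j+\gamma_jx^{n_j}$ then satisfy
\[
ab-q_{ij}ba=-\tau,\qquad a^{p_i}-b^{p_j}=\alpha_j-\alpha_i .
\]
So $k\langle a,b\rangle$ is a finite $k[a]$-module, and is therefore commutative. This makes $ab$ a scalar, although $\bar y_i\bar y_j\ne0$ in $\fB(V)$. Hence $e_{ij}=1$ and $q_{ij}=1$. Finally, conjugation by $x^{n_i}$ both fixes $v$ and multiplies it by $q_{ii}\ne1$, so $v=0$.
\end{proof}

\section{$H$ pointed and $G(H)\cong\ZZ$: generation}\label{gen}

\begin{proposition}\label{generate}
We have $\cB=\fB(V)$.
\end{proposition}

\begin{proof}
Let $\zeta,a_1,\dots,a_s$ be the basis of $V^*$ dual to $\bar z,\bar y_1,\dots,\bar y_s$. It generates $\cB^\#$, and $\GKdim\cB^\#=1$ by Lemma \ref{basis}. The case $s=0$ is clear, so let $s\ge1$. All off-diagonal braiding scalars equal $1$. It therefore suffices to show that the primitive elements $a_i^{p_i}$, $[a_i,a_j]$ and $[a_i,\zeta]$ of $\cB^\#$ vanish.

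A nonzero $a_i^{p_i}$ would be major and independent of $\zeta$, contrary to \S\ref{nichols}(d).

Suppose that $b=[a_i,a_j]\ne0$, where $p_i<p_j$. By \S\ref{nichols}(d), the Nichols algebra on $a_j$ and $b$ is finite dimensional. Its self-braiding scalars are $q_{jj}$ and $q_{ii}q_{jj}$, and the product of the other two scalars is $q_{jj}^2\ne1$. Since $q_{jj}^2\ne(q_{ii}q_{jj})^{-1}$, \S\ref{nichols}(b) forces $q_{jj}^2=q_{jj}^{-1}$. So $p_j=3$ and $p_i=2$. But then the least $m\ge0$ with $(q_{ii}q_{jj})^{-m}=q_{jj}^2$ is $4$, contrary to \S\ref{nichols}(b).

Suppose finally that $[a_i,\zeta]\ne0$. Use the notation $y,g,p,q,K$ of Lemma \ref{index}, and from now on let $z=y^p$. The component of $V\otimes V$ of weight $M+n_i$ is spanned by $\bar y\otimes\bar z$ and $\bar z\otimes\bar y$. Our assumption says that $\cB^2\subseteq V\otimes V$ contains this whole component.

A pointed coalgebra embeds in the path coalgebra of its quiver, with image containing all vertices and arrows \cite{CM}. So $H$ contains the path of length two corresponding to $\bar z\otimes\bar y$. Its two arrows may differ from $zg$ and $y$ by trivial skew primitives. We correct for this by adding multiples of $y$, $zg$ and $g-1$, and obtain $u\in H$ with
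\begin{equation}\label{E8}\tag{E8.1.1}
\Delta(u)=u\otimes1+zg\otimes y+g^{p+1}\otimes u .
\end{equation}
We have $u\notin K$, since $\bar z\otimes\bar y\notin\fB(V)$.

The element $gug^{-1}-qu$ is primitive of weight greater than $M$, hence trivial. After adding a multiple of $g^{p+1}-1$ to $u$, we have $gug^{-1}=qu$. Then $[z,u]$ is a trivial primitive which is multiplied by $q$ under conjugation by $g$, so $[z,u]=0$. Lemma \ref{index}, with $w=u$, $c=1$ and $r=p+1$, gives $p=2$.

We dispose of this last case by exhibiting zero divisors. Put $t=g^2$. Then $g$ anticommutes with $y$ and $u$, while $t$ and $z$ commute with all three. By \eqref{E8}, the element $yu+uy-z^2$ is primitive of weight $2M$. So
\[
yu+uy=z^2+\mu(t^2-1)
\]
for some $\mu\in k$. It follows that $u^2-\frac13z^3-\mu zt^2$ is primitive of weight $3M$. So
\[
u^2=\tfrac13z^3+\mu zt^2+\lambda(t^3-1)
\]
for some $\lambda\in k$. Put $f(X,T)=\frac13X^3+\mu XT^2+\lambda T^3$. For every $\xi\in k[z,t]$, these relations give
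\[
(u+\xi y)^2=f(\xi+z,t)-f(\xi,1).
\]

Choose $a\in k$ with $(a^2-\mu)^2=4a(\frac13a^3+\lambda)$. Then the quadratic form $\bigl(\frac13(X-aT)^3-f\bigr)/T$ has zero discriminant, so
\[
f(X,T)=\tfrac13(X-aT)^3-T\,l(X,T)^2
\]
for a linear form $l$. Let $\omega$ be a primitive cube root of unity, and take $\xi=(z-at+\omega a)/(\omega-1)$. Then $\xi+z-at=\omega(\xi-a)$, so the cubes cancel:
\[
(u+\xi y)^2=l(\xi,1)^2-t\,l(\xi+z,t)^2 .
\]
Hence $w=u+\xi y+l(\xi+z,t)g$ satisfies $\bigl(w-l(\xi,1)\bigr)\bigl(w+l(\xi,1)\bigr)=0$. Neither factor is zero, because $u\notin K$. This contradiction shows that $[a_i,\zeta]=0$.
\end{proof}

\begin{theorem}\label{rankone}
Let $H$ be an affine pointed Hopf algebra satisfying \Hzr, with $G(H)\cong\ZZ$. Then either $H$ satisfies \nat, or $H$ is isomorphic to one of the Hopf algebras of Construction {\rm\ref{con}}.
\end{theorem}

\begin{proof}
By Proposition \ref{generate}, the monomials $x^az^by_1^{c_1}\cdots y_s^{c_s}$, with $a\in\ZZ$, $b\ge0$ and $0\le c_i<p_i$, form a basis of $H$.

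Suppose that $s=0$, and let $n$ be the weight of $z$. For a suitable choice of $z$, the defining relation of $H$ is either $xzx^{-1}=qz$ or $xzx^{-1}=z+\tau(x^n-1)$. So $H$ has $k[x^{\pm1}]$ or $k[z]$ as a Hopf quotient, and \nat\ holds.

If $s\ge1$, the defining relations are $xy_i=q_iy_ix$, $y_iy_j=y_jy_i$ and \eqref{E6}. If all $\alpha_i=0$, then $k[x^{\pm1}]$ is again a Hopf quotient. Otherwise $s\ge2$, since $\alpha_1=0$, and conjugating \eqref{E6} by $x$ shows that all $q_i^{p_i}=1$. Then both $q_i$ and $q_i^{n_i}$ have order $p_i$, so $\gcd(n_i,p_i)=1$. Put $m=p_1\cdots p_s$. It follows that $M=mn$ with $\gcd(m,n)=1$, and that $q_i^{-1}=q^{m/p_i}$ for all $i$, where $q$ is a primitive $m$-th root of unity. After reordering the $y_i$, this is the presentation in Construction \ref{con}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{pointed}}

Let $H$ satisfy \Hzr. To show that $H$ is pointed, it suffices by Lemma \ref{local} to treat an affine Hopf domain of GK-dimension at most two. If its character ring $R$ is $k$, there is nothing to prove. If $\GKdim R>1$, use Proposition \ref{bigprop}. Otherwise $\GKdim R=1$, and Lemma \ref{degree} gives a degree function. It takes a negative value by Proposition \ref{nonnegprop}, so Proposition \ref{negprop} applies. Thus $H$ is pointed.

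Suppose that $H$ is affine. Then $kG(H)$ is affine \cite[Lemma 1.10]{WZZ1}, and has GK-dimension $0$, $1$ or $2$ by Bergman's gap theorem. In the first case $H$ is connected, and is of type (II) by \cite[Theorem 1.9]{WZZ1}. In the last case $H$ is of type (I) by \cite[Theorem 1.7]{WZZ1}. In the remaining case $G(H)\cong\ZZ$. By Theorem \ref{rankone}, either $H$ is of type (VI), or it satisfies \nat\ and is of one of the types (I)--(V) by \cite[Theorem 0.1]{GZ1}.

All the listed algebras are noetherian, and noetherian pointed Hopf algebras are affine \cite[Theorem 0.5]{GZ2}. This proves Theorem \ref{main}.

In general, $H$ has an affine subalgebra of GK-dimension two, again by the gap theorem. By Lemma \ref{local}, $H$ is then a directed union of affine Hopf subalgebras satisfying \Hzr. Applying Theorem \ref{main} to these completes the proof of Theorem \ref{pointed}. \qed

\end{document}
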